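\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\T}{\mathbb{T}}

\begin{document}
\title{Selections on finite $C$-spaces by filling grids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Short proofs are given of Valov's two selection characterizations of
paracompact finite $C$-spaces. Selections are constructed by filling the boxes
of a grid in a torus. Neither nerves of covers nor theorems of dimension
theory are used.
\end{abstract}

\maketitle

\section{Introduction}

Property $C$ goes back to Haver \cite{ha} and to Addis and Gresham \cite{ag},
and Uspenskij \cite{us} showed that among paracompact spaces it is detected by
continuous selections. The finite version of this property is due to Borst
\cite{bo}. Valov \cite{va} found two selection characterizations of
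paracompact finite $C$-spaces, and the aim of this note is to prove both of
them by direct and elementary arguments.

We first fix the terminology. Spaces are Tychonoff, $\N=\{1,2,\dots\}$,
$I=[0,1]$, and $2^Y$ is the set of nonempty subsets of $Y$. A map
$\phi\colon X\to 2^Y$ is \emph{strongly lsc} if $\{x:K\subset\phi(x)\}$ is open
whenever $K\subset Y$ is compact. A sequence $\phi_n\colon X\to 2^Y$, $n\in\N$,
is \emph{aspherical} if, for all $x$ and $n$, we have
$\phi_n(x)\subset\phi_{n+1}(x)$ and every continuous map $S^k\to\phi_n(x)$,
$k\leq n-1$, is null-homotopic in $\phi_{n+1}(x)$.

\begin{theorem}[{\cite[Theorem 1.1]{va}}]\label{t1}
If $X$ is paracompact, then these conditions are equivalent:
\begin{itemize}
\item[(a)] $X$ is a finite $C$-space;
\item[(b)] every aspherical sequence of strongly lsc maps
$\phi_n\colon X\to 2^Y$, with $Y$ an arbitrary space, has a term admitting a
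continuous selection;
\item[(c)] every aspherical sequence of maps $\phi_n\colon X\to 2^Y$ with open
graphs, with $Y$ an arbitrary space, has a term admitting a continuous
selection.
\end{itemize}
\end{theorem}

The second characterization concerns selections that avoid small sets.

\begin{theorem}[{\cite[Theorem 1.2]{va}}]\label{t2}
If $X$ is paracompact, then these conditions are equivalent:
\begin{itemize}
\item[(a)] $X$ is a finite $C$-space;
\item[(b)] whenever $Y$ is a Banach space, $\phi\colon X\to\mathcal F_c(Y)$ is
lsc and $\{\psi_n\}$ is a decreasing $Z$-sequence for $\phi$ of maps with
closed graphs, there are $m$ and a continuous $f\colon X\to Y$ with
$f(x)\in\phi(x)\setminus\psi_m(x)$ for all $x$;
\item[(c)] the assertion of {\rm(b)} holds when each $\psi_n$ is constantly
equal to a closed set $F_n\subset Y$.
\end{itemize}
\end{theorem}

Here $\mathcal F_c(Y)$ consists of the nonempty closed convex subsets of $Y$,
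and $\phi$ is \emph{lsc} if $\{x:\phi(x)\cap U\neq\emptyset\}$ is open for each
open $U\subset Y$. A closed subset $P$ of a space $M$ is a \emph{$Z_n$-set} if
the maps missing $P$ are dense in $C(I^n,M)$ with the compact-open topology;
it is then a $Z_k$-set for all $k\leq n$. We call $\{\psi_n\}$ a
\emph{decreasing $Z$-sequence} for $\phi$ if, for all $x$ and $n$,
$\psi_{n+1}(x)\subset\psi_n(x)$ and $\psi_n(x)\cap\phi(x)$ is a $Z_{n-1}$-set in
$\phi(x)$.

The proof of Theorem \ref{t1} in \cite{va} has three ingredients. The first
is the passage from finite covers to arbitrary ones \cite[Theorem 2.4]{va},
which uses the \v Cech--Stone compactification, the structure theorem for
$S$-weakly infinite-dimensional spaces (see \cite{ap}) and a result of
\cite{ag} on finite-dimensional spaces. The second is Uspenskij's construction
of a map on a simplicial complex. The third is the implication
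$(c)\Rightarrow(a)$, which is obtained through Theorem \ref{t2}, Michael's
selection theorem and results of \cite{bt} and \cite{gv}. The simplest proof of
$(a)\Leftrightarrow(b)$ that we know in the literature is Gutev's \cite{gu}. It
extends maps skeleton by skeleton over cones in a subcomplex of a nerve, and
then uses canonical maps. It works with locally finite covers, so the first
ingredient is still needed, and the maps used for its converse do not in
general have open graphs.

We replace all three ingredients. The first becomes a counting argument with
two-element covers. In the second, the complex is replaced by a grid in a
torus. A torus is obtained from a grid by attaching cells of the top dimension
only, so there is no induction over skeleta, and the selection is a composition
with an $m$-tuple of Urysohn functions. The third becomes a pair of linear
homotopies in $\R^{\N}$. We keep from \cite{us} and \cite{gu} the plan of the
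induction: solve an extension problem at each point, use the solution in a
neighborhood, and let these neighborhoods determine the next cover.

Section 2 contains the definition of finite $C$-spaces and two lemmas.
Theorem \ref{t1} is proved in Section 3, from textbook facts about paracompact
spaces alone. Theorem \ref{t2} is deduced in Section 4, where the only further
tool is Michael's convex-valued selection theorem.

\section{Preliminary results}

A normal space $X$ is a \emph{finite $C$-space} if for every sequence of finite
open covers $\omega_n$ there are $m$ and disjoint open families
$\gamma_1,\dots,\gamma_m$ such that $\gamma_n$ refines $\omega_n$ and
$\gamma_1\cup\dots\cup\gamma_m$ covers $X$. (The definition in \cite{va} uses
functionally open sets, which makes no difference for normal spaces.) If
$\omega_n=\{U_{n,i}\}_i$, then by merging members of $\gamma_n$ we may take
$\gamma_n=\{G_{n,i}\}_i$ with $G_{n,i}\subset U_{n,i}$.

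We use the following facts, all found in \cite{en}. A paracompact space is
normal, and each of its open covers has a $\sigma$-discrete open refinement and
a subordinated locally finite partition of unity. In a normal space the
Tietze--Urysohn theorem holds, and every finite open cover $\{W_i\}$ can be
shrunk to an open cover $\{V_i\}$ with $\overline{V_i}\subset W_i$.

Given an open cover $\omega=\{U_\alpha:\alpha\in\Lambda\}$ of $X$, call an open
set $W$ \emph{$\omega$-small} if it is the union of a disjoint open family
refining $\omega$. Equivalently, there is a locally constant map
$b\colon W\to\Lambda$ with $z\in U_{b(z)}$ for all $z\in W$. Open subsets and
disjoint unions of $\omega$-small sets are $\omega$-small.

The statement of the next lemma is contained in \cite[Theorem 2.4]{va}. In its
proof, the device of merging two-element covers along a discrete sequence of
closed sets comes from the classical proof of Sklyarenko's structure theorem
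(see \cite{ap}), and counting disjoint families follows Ostrand \cite{os}.

\begin{lemma}\label{small}
If $\omega$ is an open cover of a paracompact finite $C$-space $X$, then
finitely many $\omega$-small sets cover $X$.
\end{lemma}

\begin{proof}
A $\sigma$-discrete open refinement of $\omega$ gives small sets
$S_1,S_2,\dots$ covering $X$. Take a locally finite partition of unity
$\{p_k\}$ with $p_k=0$ outside $S_k$, and put $h=\sum_k kp_k$. Each $x$ lies in
some $S_k$ with $k\leq h(x)$, so each of the closed sets
$A_j=h^{-1}([j,j+1])$, $j\in\N$, is covered by finitely many small sets. Let
$d_j$ be the least number of small sets needed. It suffices to cover
$\bigcup_{j\in J}A_j$ by finitely many small sets, where $J$ is the set of all
even, or of all odd, indices.

The open sets $O_j=h^{-1}((j-\frac12,j+\frac32))$, $j\in J$, form a disjoint
locally finite family. Cover $A_j$ by small sets $W_{j,i}\subset O_j$,
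$0\leq i<d_j$, and choose open sets $V_{j,i}$ that still cover $A_j$ and satisfy
$\overline{V_{j,i}}\subset W_{j,i}$. For $i\geq d_j$ let both sets be empty. Put
\[
W_i=\bigcup_{j\in J}W_{j,i},\qquad V_i=\bigcup_{j\in J}V_{j,i}\qquad(i\geq0).
\]
Then $W_i$ is small and $\overline{V_i}\subset W_i$. Apply the finite
$C$-property to the covers $\{W_i,X\setminus\overline{V_i}\}$, $i\geq1$. We get
$m$ and open sets $G_i\subset W_i$ and $H_i\subset X\setminus V_i$ with
$G_i\cap H_i=\emptyset$ and $X=\bigcup_{i=1}^m(G_i\cup H_i)$. Each set
\[
W_i'=(G_i\cup V_i)\cup(H_i\cap W_0),\qquad 1\leq i\leq m,
\]
is a union of two disjoint small sets, hence small. Together these $m$ sets
cover $W_0\cup V_1\cup\dots\cup V_m$. If $d_j>m$ for some $j\in J$, then $A_j$
is covered by the $d_j-1$ small sets $W'_1,\dots,W'_m$ and $W_i$, $m<i<d_j$,
contrary to the choice of $d_j$. So $d_j\leq m$ for all $j\in J$, and
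$W_0,\dots,W_{m-1}$ cover $\bigcup_{j\in J}A_j$.
\end{proof}

Let $\T=\R/\mathbb Z$. A \emph{grid} in $\T^n$, $n\geq1$, is a set of the form
\[
\Gamma=\{t\in\T^n: t_k\in D_k\text{ for some }k\leq n\},
\]
where $D_1,\dots,D_n$ are nonempty finite subsets of $\T$.

\begin{lemma}\label{grid}
Let $A\subset B$, and let every continuous map $S^{n-1}\to A$ be null-homotopic
in $B$. Then every continuous map $g$ from a grid $\Gamma\subset\T^n$ to $A$
has a continuous extension $\T^n\to B$.
\end{lemma}

\begin{proof}
The set $\T^n\setminus\Gamma=\prod_k(\T\setminus D_k)$ is a finite disjoint union
of open boxes. Under the projection $q\colon\R^n\to\T^n$, each of them is the
one-to-one image of the interior of a closed box $Q\subset\R^n$ with
$q(\partial Q)\subset\Gamma$. Extend each $g\circ q|\partial Q$ to a continuous
map $Q\to B$. Together with $g$, these maps define an extension $\T^n\to B$. It
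is continuous because $\T^n$ is a quotient of the compact disjoint sum of
$\Gamma$ and the boxes $Q$.
\end{proof}

\section{Proof of Theorem \ref{t1}}

$(a)\Rightarrow(b)$. For each $n\in\N$ we construct a finite set $L_n\subset\T$
and closed sets $F_{n,a}\subset X$, $a\in L_n$, whose interiors cover $X$. We
put $F_{n,a}=\emptyset$ for $a\notin L_n$. These sets assign to every $x\in X$
the grids
\[
\Gamma_n(x)=\{t\in\T^n: x\in F_{k,t_k}\text{ for some }k\leq n\}.
\]
At the same time we construct continuous maps
$g_n^x\colon\Gamma_n(x)\to\phi_n(x)$ such that, for every $x\in X$,
\begin{equation}\label{loc}
\Gamma_n(z)\subset\Gamma_n(x)\ \text{ and }\ g_n^z=g_n^x|\Gamma_n(z)
\quad\text{for all $z$ in a neighborhood of $x$.}
\end{equation}
To start, let $\T^0$ be a point, and let $\Gamma_0(x)$ and $g_0^x$ be empty.

Suppose stage $n\geq0$ is complete. Extend each $g_n^x$ to a continuous map
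$h^x\colon\T^n\to\phi_{n+1}(x)$. This is possible by Lemma \ref{grid} if
$n\geq1$, and amounts to choosing a point of $\phi_1(x)$ if $n=0$. By
\eqref{loc} and because $\phi_{n+1}$ is strongly lsc, $x$ has an open
neighborhood $U_x$ such that
\begin{equation}\label{nbd}
h^x\text{ extends }g_n^z\quad\text{and}\quad h^x(\T^n)\subset\phi_{n+1}(z)
\qquad\text{for all }z\in U_x.
\end{equation}
Lemma \ref{small}, applied to $\{U_x:x\in X\}$, gives a finite open cover
$\{W_a\}$ of $X$ and locally constant maps $b_a\colon W_a\to X$ with
$z\in U_{b_a(z)}$. We index this cover by a finite set $L_{n+1}\subset\T$ and
choose closed sets $F_{n+1,a}\subset W_a$ whose interiors cover $X$. For
$z\in X$ and $(t,a)\in\Gamma_{n+1}(z)\subset\T^n\times\T$, define
\[
g_{n+1}^z(t,a)=
\begin{cases}
g_n^z(t)&\text{if }t\in\Gamma_n(z),\\
h^{b_a(z)}(t)&\text{if }z\in F_{n+1,a}.
\end{cases}
\]
By \eqref{nbd}, the two formulas agree where both apply, and the values lie in
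$\phi_{n+1}(z)$. The map $g_{n+1}^z$ is continuous, since it is continuous on
the closed set $\Gamma_n(z)\times\T$ and on each of the finitely many closed
sets $\T^n\times\{a\}$ with $z\in F_{n+1,a}$. Finally, if $z$ is close enough to
$x$, then $g_n^x$ extends $g_n^z$, and $z\in F_{n+1,a}$ implies both
$x\in F_{n+1,a}$ and $b_a(z)=b_a(x)$. This gives \eqref{loc} for $n+1$.

Now apply the finite $C$-property to the covers
$\{\operatorname{int}F_{n,a}:a\in L_n\}$ and shrink the resulting finite open
cover. We obtain $m$ and closed sets $A_{n,a}\subset F_{n,a}$, where $n\leq m$
and $a\in L_n$, which cover $X$ and are pairwise disjoint for each fixed $n$.
By the Tietze--Urysohn theorem, followed by the projection $\R\to\T$, there are
continuous maps $\tau_n\colon X\to\T$ with $\tau_n=a$ on $A_{n,a}$. Put
$\tau=(\tau_1,\dots,\tau_m)$. Every $x$ lies in some $A_{n,a}$, so
$\tau(x)\in\Gamma_m(x)$, and we may define
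\[
f(x)=g_m^x(\tau(x))\in\phi_m(x).
\]
By \eqref{loc}, $f$ coincides near each point $x$ with the continuous map
$g_m^x\circ\tau$. Hence $f$ is a continuous selection for $\phi_m$.

\medskip
$(b)\Rightarrow(c)$. A map with an open graph is strongly lsc by the tube
lemma.

\medskip
$(c)\Rightarrow(a)$. Let $\{U_{k,i}:1\leq i\leq N_k\}$, $k\in\N$, be finite
open covers of $X$. As in Uspenskij's converse \cite[Theorem 1.3]{us}, we assign
one factor of a product to each cover, but here a line is enough. Take
$Y=\R^{\N}$ and
\[
\phi_n(x)=\{y\in Y: x\in U_{k,i}\text{ and }|y_k-i|<\tfrac12
\text{ for some $k\leq n$ and some $i$}\}.
\]
These sets are nonempty and increase with $n$, and the graph of $\phi_n$ is a
union of open rectangles. Given $x$ and $n$, choose $i$ with $x\in U_{n+1,i}$.
Moving the coordinate $y_{n+1}$ linearly to $i$ deforms $\phi_n(x)$ within
itself. Moving all other coordinates linearly to $0$ then contracts the image
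within $\phi_{n+1}(x)$. So the sequence is aspherical, and some $\phi_m$ has a
continuous selection $f=(f_k)$. The open sets
\[
G_{k,i}=\{x\in U_{k,i}:|f_k(x)-i|<\tfrac12\},\qquad k\leq m,
\]
cover $X$ and are pairwise disjoint for each fixed $k$. Thus $X$ is a finite
$C$-space. \qed

\section{Proof of Theorem \ref{t2}}

Michael's theorem \cite[Theorem 3.2$''$]{mi} states that every lsc map
$\phi\colon X\to\mathcal F_c(Y)$, with $X$ paracompact and $Y$ a Banach space,
has a continuous selection. The selection can be made to pass through any given
$y\in\phi(x)$, since replacing the single value $\phi(x)$ by $\{y\}$ preserves
lower semi-continuity.

\medskip
$(a)\Rightarrow(b)$. We select from a function space and then evaluate on the
diagonal, a device used, for example, by Tuncali and Valov \cite{tv}. Fix a
continuous selection $s_0$ for $\phi$. Let $S$ be the convex set of all
continuous selections $s$ for $\phi$ with $s-s_0$ bounded, equipped with the
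supremum metric. The evaluation $e_x\colon S\to\phi(x)$, $e_x(s)=s(x)$, is onto.
Indeed, if $s$ is any continuous selection with $s(x)=y$ and $c>\|y-s_0(x)\|$,
then
\[
s_0+\frac{c}{\max\{c,\|s-s_0\|\}}\,(s-s_0)
\]
(with the norm taken pointwise) belongs to $S$ and takes the value $y$ at $x$.
Hence the sets
\[
\Phi_n(x)=\{s\in S: s(x)\notin\psi_n(x)\}
\]
are nonempty, and they increase with $n$. Each $\Phi_n$ has an open graph,
because $(x,s)\mapsto s(x)$ is continuous and $\psi_n$ has a closed graph.

To see that $\{\Phi_n\}$ is aspherical, it suffices to show that every
continuous map $u\colon\partial I^k\to\Phi_{n+1}(x)$, $1\leq k\leq n$, is
null-homotopic in $\Phi_{n+1}(x)$. Put $P=\psi_{n+1}(x)$ and choose
$\varepsilon>0$ so that the $\varepsilon$-neighborhood of the compact set
$e_x(u(\partial I^k))$ misses $P$. By convexity, $u$ extends to a continuous map
$u\colon I^k\to S$.

The maps missing $P$ form an open dense subset of $C(I^k,\phi(x))$. The maps
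$e_x\circ w$ with $w\in C(I^k,S)$ are dense as well. Indeed, any member of
$C(I^k,\phi(x))$ can be approximated by a map $\sum_j p_jy_j$, where $\{p_j\}$
is a finite partition of unity on $I^k$ and $y_j\in\phi(x)$, and this map
equals $e_x\circ\sum_jp_js_j$ for any $s_j\in S$ with $s_j(x)=y_j$. So there is
a continuous $w\colon I^k\to\Phi_{n+1}(x)$ with $e_x\circ w$ within
$\varepsilon$ of $e_x\circ u$. On $\partial I^k$ the linear homotopy between $u$
and $w$ stays in $\Phi_{n+1}(x)$, so $u|\partial I^k$ is null-homotopic there.

By Theorem \ref{t1}, some $\Phi_m$ has a continuous selection
$\sigma\colon X\to S$. The map $f(x)=\sigma(x)(x)$ is continuous, and
$f(x)\in\phi(x)\setminus\psi_m(x)$.

\medskip
$(b)\Rightarrow(c)$. Condition (c) is a special case of (b).

\medskip
$(c)\Rightarrow(a)$. Let $\{U_{k,i}:1\leq i\leq N_k\}$, $k\in\N$, be finite
open covers of $X$. Let $Y$ be the real Hilbert space with an orthonormal basis
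indexed by the pairs $(k,i)$, and put
\[
\phi(x)=\{y\in Y: y_{k,i}=0\text{ whenever }x\notin U_{k,i}\}.
\]
The finitely supported vectors of the closed subspace $\phi(x)$ are dense in
it, and each of them lies in $\phi(z)$ for all $z$ near $x$. Hence $\phi$ is
lsc. Define open sets $O_{k,i}$ and a decreasing sequence of closed sets $F_n$
by
\[
O_{k,i}=\{y: y_{k,i}\neq0,\ |y_{k,i}|>|y_{k,j}|\text{ for all }j\neq i\},
\qquad F_n=Y\setminus\bigcup_{k\leq n}\bigcup_iO_{k,i}.
\]

We check that $F_n\cap\phi(x)$ is a $Z_{n-1}$-set in $\phi(x)$; general
position does here what the product theorem of \cite{bt} does in \cite{va}. Let
$E_k\neq\{0\}$ be the span of the basis vectors $(k,i)$ with $x\in U_{k,i}$,
and let $\pi$ be the orthogonal projection of $\phi(x)$ onto
$E=E_1\oplus\dots\oplus E_n$. If $y\in F_n\cap\phi(x)$ and $k\leq n$, then the
$E_k$-component of $y$ either vanishes or has two coordinates of the same
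absolute value, so it lies on one of finitely many fixed hyperplanes of $E_k$.
Therefore $\pi(F_n\cap\phi(x))$ is contained in a finite union $L$ of subspaces
of codimension $n$ in $E$.

Every continuous map $I^{n-1}\to\phi(x)$ can be approximated by a piecewise
linear map $u\colon I^{n-1}\to\phi(x)$. The set of differences
$L-\pi(u(I^{n-1}))$ lies in finitely many proper affine subspaces of $E$, so
there are arbitrarily short vectors $v\in E$ outside it. For such $v$, the map
$u+v$ sends $I^{n-1}$ into $\phi(x)\setminus F_n$, as required.

By (c), $\phi$ has a continuous selection $f$ that misses some $F_m$. The open
sets $f^{-1}(O_{k,i})\subset U_{k,i}$, $k\leq m$, cover $X$ and are pairwise
disjoint for each fixed $k$. Thus $X$ is a finite $C$-space. \qed

\end{document}
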